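\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\p}{\partial}
\newcommand{\fun}{C^{\infty}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Higher Brackets, Odd Laplacians\\ and Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the problem of finding a Batalin--Vilkovisky operator
for a given sequence of higher odd brackets is universal. Any
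polynomial system of partial differential equations can be built into
the brackets so that an operator exists exactly when the system has a
solution. Any number of initial obstructions, starting with the
modular class, can be made to vanish. Hence the first anomaly may
occur at an arbitrarily high order, and the existence of a
quantization is algorithmically undecidable. Universality also holds
for ordinary odd Poisson brackets, and for flat $A_\infty$
quantizations of generalized symplectic structures.
\end{abstract}

\section{Introduction}

Let $M$ be a supermanifold with an odd Poisson bracket. The bracket is
specified by an odd function $S$ on $T^*M$, quadratic in the momenta,
with $(S,S)=0$. In the best known cases $S$ is the symbol of an odd
operator $\Delta$ of square zero. The Schouten bracket is generated in
this way by a divergence, and the bracket of forms on a Poisson
manifold by Koszul's operator~\cite{koszul}. The implication
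\begin{equation}\label{eq.impl}
   \Delta^2=0\quad\Longrightarrow\quad (S,S)=0
\end{equation}
remains true for operators of higher order. Then $S$ is no longer
quadratic and defines a sequence of brackets, a \emph{homotopy
Schouten structure}, and $\Delta$ is called a Batalin--Vilkovisky (BV)
operator for it~\cite{kravchenko,voronov}.

A basic example is given by the higher Koszul brackets of a higher
Poisson structure. Khudaverdian and Voronov introduced them
in~\cite{kv08}, a paper that grew out of their work on odd
Laplacians~\cite{kv02,kv04}. The question common to these subjects is
when the arrow~\eqref{eq.impl} can be reversed. In the language of
derived geometry, this is the quantization problem for $(-1)$-shifted
Poisson structures~\cite{cptvv,bpx}.

The answer is positive for odd symplectic manifolds~\cite{khud}, and
the non-degenerate derived case is treated in~\cite{pridham}. It is
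also positive for the higher Koszul brackets~\cite{shem} and for the
linear structures defined by $L_\infty$-algebroids~\cite{bpx}. In
general there is a first obstruction to finding a self-adjoint
$\Delta$, the \emph{modular class}~\cite{kv02,kp,bpx}. Behrend, Peddie
and Xu~\cite{bpx} proved that $\Delta$ exists if the whole second
Poisson cohomology group vanishes. We know of no earlier example with
zero modular class and no BV operator.

We obtain three results. Firstly, we prove that the problem contains
the solvability problem for every polynomial system of partial
differential equations, and that the system can be hidden at an
arbitrarily high order of perturbation theory (Theorem~\ref{thm.main}).
So no fixed number of obstructions is enough, and no algorithm decides
whether $\Delta$ exists. Secondly, we prove universality for the two
classical forms of the question: for generators of an ordinary binary
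bracket, and for self-adjoint operators on half-densities
(Theorems~\ref{thm.binary} and~\ref{thm.selfadj}). Thirdly, we prove
it for the quantization of higher Poisson brackets by
$A_\infty$-algebras without curvature. Here the generalized symplectic
forms $\omega_1+\omega_2$ of~\cite{kv08} already suffice
(Theorem~\ref{thm.ainfty}). (These statements are in the spirit of the
universality theorems of Mn\"ev and Vakil~\cite{mnev,vakil}, with
differential equations in place of algebraic ones.)

Our conventions are as follows. Functions take values in $\KK=\RR$ or
$\mathbb C$. Manifolds may be supermanifolds, except that $N$ always
denotes an ordinary manifold. Square brackets stand for
supercommutators and parentheses for the canonical Poisson bracket.
Our examples are $\ZZ$-graded, with parity equal to degree modulo $2$.
The operators that we construct are polynomial in the coordinates of
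non-zero degree, and the non-existence proofs use only Taylor series in
them. So the results do not depend on which convention for functions
on a graded manifold is adopted.

\section{Main constructions}

A \emph{formal $\hbar$-differential operator} on $M$ is a series
$A=\sum_{n\geq0}\hbar^nA_n$, where $A_n$ is a differential operator of
order at most $n$ (see~\cite{voronov,shem}). These series form an
algebra $\cD(M)$. The \emph{symbol} $\bar A$ is the sum of the $n$-th
order symbols of the $A_n$. It identifies $\cD(M)/\hbar\cD(M)$ with the
algebra of functions on $T^*M$ that are formal in the momenta, and
$\hbar^{-1}[A,B]$ has symbol $(\bar A,\bar B)$. We write
$A=O(\hbar^n)$ for $A\in\hbar^n\cD(M)$. The operators
$\hbar\,\p/\p x^a$ are also called momenta; they are not $O(\hbar)$.

\begin{de}
A \emph{homotopy Schouten structure} on $M$ is an odd function $S$ on
$T^*M$ with $(S,S)=0$. Its brackets are
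$(\ldots(S,f_1),\ldots,f_n)|_M$. A \emph{BV operator} for $S$ is an odd
$\Delta\in\cD(M)$ with $\bar\Delta=S$ and $\Delta^2=0$.
\end{de}

\begin{de}
Fix finitely many vector fields spanning $TN$. A \emph{differential
system} on $N$ is a finite set of equations for finitely many unknown
functions. Each equation is a polynomial, with smooth coefficients, in
the unknowns and their iterated derivatives along these fields. A
\emph{solution} means a smooth solution on the whole of $N$.
\end{de}

\begin{thm}\label{thm.main}
Let $\cE$ be a differential system on $N$, let $\ell\geq0$, and put
$d=2\ell+3$. There are a $\ZZ$-graded manifold $M=N\times\RR^{p|q}$ and
a homotopy Schouten structure $S$ on $M$ with the following properties.
The function $S$ has degree $1$, vanishes on the zero section, and is
polynomial in the momenta and along $\RR^{p|q}$. It is the symbol of an
odd operator whose square is $O(\hbar^d)$. The conditions below are
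equivalent:
\begin{enumerate}
\item[\rm(a)] $\cE$ has a solution;
\item[\rm(b)] $S$ has a BV operator $\Delta$ of degree $1$, polynomial
in $\hbar$ and along $\RR^{p|q}$, with $\Delta(1)=0$;
\item[\rm(c)] $S$ has a BV operator;
\item[\rm(d)] $S$ is the symbol of an odd $\Delta\in\cD(M)$ with
$\Delta^2=\kappa+O(\hbar^{d+1})$ for some $\kappa\in\KK[\hbar]$.
\end{enumerate}
\end{thm}

The proof takes up this section. We first rewrite $\cE$ as a
factorization problem for one nilpotent function, and then as an
equation $D^2=0$ whose unknowns are the lower-order terms of $D$. The
main difficulty is that a BV operator may have arbitrary lower-order
terms. We exclude the unwanted ones by a finite symmetry group, and add
to $S$ a term that forces this symmetry on every quantization.

\begin{prop}\label{prop.code}
For each system $\cE$ there are a manifold $\cN=N\times\RR^{J+1|\rho}$,
with even coordinates $s_0,\ldots,s_J$ and odd coordinates $\eta$, an
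even vector field $V$, and even functions $b,c$ on $\cN$ with the
following properties. They are polynomial in $s$, the function $c$ is
nilpotent, $Vc=0$ and $Vs_0=s_0$. Moreover:
\begin{enumerate}
\item[\rm(i)] Each solution of $\cE$ gives even functions $u,v$,
independent of $s$, such that $uv=c$ and
\begin{equation}\label{eq.lin}
   Vu+bu=0\,,\qquad Vv-bv=0\,.
\end{equation}
\item[\rm(ii)] Let $t_+,t_-$ be even formal variables. Suppose that even
$u,v\in\fun(N)[[s,t_+,t_-]][\eta]$ satisfy~\eqref{eq.lin} and
$uv=t_+t_-c+\kappa$ with $\kappa\in\KK$. Then $\cE$ has a solution. The
same is true with $(1+t_+)t_-$ in place of $t_+t_-$.
\end{enumerate}
\end{prop}

\begin{proof}
Introduce new unknowns for derivatives and for partial products. We may
then assume that the unknowns are $w^1,\ldots,w^k$, where $k\geq1$, and
that with $w^0=1$ each equation has one of the forms
\begin{equation}\label{eq.normal}
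   \sum_{i=0}^k(X_i+a_i)w^i=0\,,\qquad w^iw^j=w^h\,.
\end{equation}
Here the $X_i$ are vector fields and the $a_i$ are functions on $N$.
Among the linear equations we include $Xw^0=0$ for all $X$ in the
spanning family. Let $B^\alpha=\sum B^\alpha_{ij}u^iv^j$ run over the
bilinear forms
\[
   B^0=u^0v^0\,,\qquad u^iv^0-u^0v^i\,,\qquad u^iv^j-u^hv^0\,,
\]
with one form of the second kind for each $i\geq1$, and one of the
third kind for each quadratic equation.

Take a pair of odd variables for each $i=0,\ldots,k$ and a pair for
each $\alpha$. These are the $\rho$ variables $\eta$. Let $\e_i$ and
$\e'_\alpha$ be the products of the pairs, and let
$\Lambda=\bigoplus\Lambda^n$ be the Grassmann algebra in the $\eta$.
Put $m=2k+2$ and
\[
   f_j=\sum_{\alpha,i}B^\alpha_{ij}\,\e'_\alpha\prod_{i'\neq i}\e_{i'}
   \in\Lambda^m\,,\qquad
   c_\alpha=\e'_\alpha\,\e_0\cdots\e_k\,,\qquad c=c_0\,.
\]
The $c_\alpha$ are linearly independent, and
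\begin{equation}\label{eq.ef}
   \e_if_j=\sum_\alpha B^\alpha_{ij}\,c_\alpha\,.
\end{equation}

The product $\Lambda^{\rho-n}\times\Lambda^n\to\Lambda^\rho\cong\KK$ is
a non-degenerate pairing. Choose $\e^i\in\Lambda^{\rho-2}$ whose
pairing with $\e_j$ is $\delta^i_j$. Let $E$ be the Euler vector field
in the variables $\eta$. We form a list of pairs $(V_\nu,b_\nu)$,
$\nu=1,\ldots,J$, of three kinds:
\begin{enumerate}
\item[(A)] $(0,\varphi)$, where $\varphi$ runs over a homogeneous basis
of the even elements of degree $\geq\rho-2$ that annihilate all $\e_i$;
\item[(B)] $(\varphi E,-2\varphi)$, where $\varphi$ runs over a
homogeneous basis of the even elements of degree $\geq\rho-m$ that
annihilate all $f_j$;
\item[(C)] $(\sum\e^iX_i,\sum a_i\e^i)$, one for each linear equation.
\end{enumerate}
Set
\[
   V=s_0\frac{\p}{\p s_0}+\sum_{\nu\geq1}s_\nu V_\nu\,,\qquad
   b=\sum_{\nu\geq1}s_\nu b_\nu\,.
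\]
Each $V_\nu$ raises the degree in $\eta$ by at least $\rho-m$, and $c$
has degree $m+2$. Hence $Vc=0$.

For (i), put $u=\sum w^i\e_i$ and $v=\sum w^jf_j$. Then $uv=c$
by~\eqref{eq.ef}. We have to check that
\begin{equation}\label{eq.linnu}
   V_\nu u+b_\nu u=0\,,\qquad V_\nu v-b_\nu v=0\,.
\end{equation}
The equation for $u$ holds for (A) by the choice of $\varphi$, for (B)
because $Eu=2u$, and for (C) by~\eqref{eq.normal}. The equation for $v$
holds for (B) by the choice of $\varphi$, and for (A) and (C) because
$m>2$.

For (ii), take the terms of~\eqref{eq.lin} that are linear in $s$. They
show that the restrictions of $u,v$ to $s=0$
satisfy~\eqref{eq.linnu}. We keep the same letters for these
restrictions. By (A), $u=\sum u^i\e_i$ modulo terms of degree $>2$ in
$\eta$. By (B), $\varphi\,(E+2)v=0$, so $v=\sum v^jf_j$ modulo terms of
degree $>m$. Here $u^i,v^j\in\fun(N)[[t_+,t_-]]$. By (C), the $u^i$
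satisfy the linear equations~\eqref{eq.normal}. The terms of degree
$m+2$ in $uv$ give
\[
   u^0v^0=t_+t_-\,,\qquad u^iv^0=u^0v^i\,,\qquad u^iv^j=u^hv^0\,.
\]
We may assume that $N$ is connected. Then $u^0\in\KK[[t_+,t_-]]$, since
$Xu^0=0$ for all $X$. Up to units, $u^0$ and $v^0$ are therefore
complementary divisors of the monomial $t_+t_-$. They have no common
variable, so the second relation gives $u^i=u^0w^i$ and $v^i=v^0w^i$
with $w^i\in\fun(N)[[t_+,t_-]]$ and $w^0=1$. These series
satisfy~\eqref{eq.normal}, and so do their values at $t_+=t_-=0$. The
argument for $(1+t_+)t_-$ is the same.
\end{proof}

Next we construct the operator. Let $M_0$ be obtained from $\cN$ by
adding even coordinates $\sigma,t_-$ and odd coordinates
$\theta_0,\ldots,\theta_4,\zeta_1,\ldots,\zeta_{2\ell}$. Denote
\[
   t_+=\hbar\frac{\p}{\p\sigma}\,,\quad
   \pi_a=\hbar\frac{\p}{\p\theta_a}\,,\quad
   n_a=\theta_a\pi_a-\frac\hbar2\,,\quad
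   Z=\prod_{j=1}^{2\ell}\Bigl(\zeta_j+\hbar\frac{\p}{\p\zeta_j}\Bigr)\,.
\]
Then $n_a^2=\hbar^2/4$ and $Z^2=(-1)^\ell\hbar^{2\ell}$. Define the odd
operators
\begin{align*}
   L&=t_+\theta_4\,(\hbar V+b\,\theta_0\pi_0)\,,\\
   W&=(1-c)\,n_1(t_+\theta_3+t_-\pi_3)+(1+c)\,n_2(t_+\theta_3-t_-\pi_3)\,,\\
   D(u,v)&=L+W+\hbar\,(u\theta_0+v\pi_0)\,.
\end{align*}
Here $u,v$ are even functions on $\cN$, which may also depend on
$t_\pm$.

The operators $t_+\theta_3\pm t_-\pi_3$ anticommute and have squares
$\pm\hbar t_+t_-$. Hence $W^2=-\hbar^3t_+t_-c$. (This is Kostant's
formula for the square of a cubic Clifford element~\cite{kostant}, in
the case of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.) Also $L^2=0$, and
$[L,W]=0$ because $Vc=0$. It follows that
\begin{equation}\label{eq.square}
   D(u,v)^2=\hbar^3(uv-t_+t_-c)
   +\hbar^2t_+\theta_4\bigl((Vu+bu)\,\theta_0+(Vv-bv)\,\pi_0\bigr)\,.
\end{equation}

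We can now define $M$. Its coordinates are those of $N$, the variables
$s$ and $\sigma$, new variables
$\eta^\circ,\zeta_j^\circ,\theta_a^\circ,t^\circ$, and even $y_j$ and
odd $\gamma_j$ for $j=0,\ldots,2\ell$. They are related to the
coordinates on $M_0$ by the substitution
\begin{equation}\label{eq.subst}
   y_j=z_j^2\,,\quad \eta=z_0\eta^\circ\,,\quad
   \zeta_j=z_j\zeta_j^\circ\,,\quad \theta_a=z\theta_a^\circ\,,\quad
   t_-=z^2t^\circ\,,
\end{equation}
where $z=z_1\cdots z_{2\ell}$. Let
$\tau_j=\hbar\,y_j\,\p/\p y_j$, with the derivative taken at fixed
values of the coordinates of $M_0$. For even $u,v$ on $\cN$, put
\begin{equation}\label{eq.delta}
   \Delta(u,v)=\Gamma+Z\,D(t_+u,\,t_-v)\,,\qquad
   \Gamma=\sum_{j=0}^{2\ell}\gamma_j\tau_j\,.
\end{equation}

This operator is regular on all of $M$. Indeed, in the coordinates of
$M$ each $\tau_j$ is $\hbar$ times a linear vector field. Since
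$V,b,c,u,v$ are even, they contain only non-negative even powers of
$z_0$. Further,
\[
   Z=z^{-1}\prod_j\Bigl(y_j\zeta_j^\circ
      +\hbar\frac{\p}{\p\zeta_j^\circ}\Bigr)\,,
\]
while each term of $D(t_+u,t_-v)$ acquires exactly one factor $z$, from
either $t_+\theta_a$ or $t_-\pi_a$. These two operators also kill
constants, so $\Delta(u,v)(1)=0$.

Give degree $1$ to $\theta_a$ and $\gamma_j$, degree $2$ to $t_-$,
degree $-1$ to $z_j$, and degree $0$ to the other coordinates of $M_0$.
Then each coordinate of $M$ has degree congruent to its parity, and
$\Delta(u,v)$ has degree $1$.

We define $S$ to be the symbol of $\Delta(u,v)$. It does not depend on
$u,v$, and it vanishes on the zero section. The operator $\Gamma$ has
square zero and anticommutes with $ZD$, so
\begin{equation}\label{eq.square2}
   \Delta(u,v)^2=(-1)^\ell\hbar^{2\ell}\,D(t_+u,t_-v)^2\,.
\end{equation}
In particular $\Delta(0,0)^2=O(\hbar^d)$, which implies $(S,S)=0$.
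Formulas~\eqref{eq.square} and~\eqref{eq.square2}, together with
Proposition~\ref{prop.code}(i), prove that (a) implies (b). Clearly
(b) implies (c), and (c) implies (d). It remains to deduce (a) from
(d).

We pass to formal algebras. Let $\cW_0$ be the version of $\cD(M_0)$
with coefficients that are formal series in all coordinates except
those of $N$. Let $\cW$ be obtained from $\cW_0$ by adjoining
$z_j^{\pm1}$, $\tau_j$, $\gamma_j$ and $\beta_j=\hbar\,\p/\p\gamma_j$.
More precisely, an element of $\cW$ is a normally ordered formal series
in $\hbar$, in the variables other than the $z_j$ and those of $N$, in
the momenta of these variables, and in the $\tau_j$. The coefficient of
a monomial containing $\hbar^n$ is a formal Laurent series in the $z_j$
with values in differential operators on $N$ of order at most $n$.

The group $G=(\ZZ/2)^{2\ell+1}$ acts on $\cW_0$ and $\cW$. Its generator
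$g_0$ changes the signs of $z_0$ and all $\eta$. For $j\geq1$, the
generator $g_j$ changes the signs of $z_j$, $\zeta_j$ and all
$\theta_a$. The momenta transform accordingly. The coordinates of $M$
are invariant, so Taylor expansion followed by~\eqref{eq.subst} is a
homomorphism $\cD(M)\to\cW^G$.

The next statement says that $\Gamma$ forces the symmetry $G$. It is an
instance of the invariance of Maurer--Cartan equations under
quasi-isomorphisms~\cite{gm}; we give a direct argument.

\begin{prop}\label{prop.gauge}
Let $H$ be the symbol of an odd element of $\cW_0^G$. Suppose that an
odd $\Delta\in\cW^G$ has symbol $S=\bar\Gamma+H$ and that
$\Delta^2=\kappa+O(\hbar^{d+1})$, where $\kappa\in\KK[\hbar]$. Then
there is an odd $A\in\cW_0^G$ with symbol $H$ such that
$A^2=\kappa+O(\hbar^{d+1})$.
\end{prop}

\begin{proof}
Let $\cB=\cW_0^G[\gamma]$. This subalgebra supercommutes with $\Gamma$.
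By normal ordering it is a direct summand of $\cW^G$ as a
$\KK[[\hbar]]$-module. On symbols we have
\[
   (\bar\Gamma,\ \cdot\ )=\sum_j\Bigl(\gamma_j\,y_j\frac{\p}{\p y_j}
      +\tau_j\frac{\p}{\p\beta_j}\Bigr)\,.
\]
Decompose symbols according to the exponents
$k_j\in\frac12\ZZ$ of the $y_j$ and the total degree $e$ in
$\tau,\beta$. The operator $(S,\ \cdot\ )$ preserves this
decomposition. The component with $e=0$ and all $k_j=0$ consists of the
symbols of $\cB$; let $\mathrm{pr}$ be the projection onto it.

Define an operator $h$ as follows. If $e>0$, put
$h=e^{-1}\sum\beta_j\,\p/\p\tau_j$. If $e=0$ and $j$ is the first index
with $k_j\neq0$, put $h=k_j^{-1}\,\p/\p\gamma_j$. On the remaining
component put $h=0$. Then $h$ commutes with $G$ and anticommutes with
$(H,\ \cdot\ )$, and
\begin{equation}\label{eq.homotopy}
   f-\mathrm{pr}f=(S,hf)+h(S,f)\,.
\end{equation}

Suppose that $\Delta=\Gamma+B+\hbar^nR$, where $B\in\cB$, both $B$ and
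$R$ are odd, and $1\leq n<d$. This is true for $n=1$. Since
$R^2=O(\hbar)$,
\[
   \Delta^2-B^2=\hbar^n[\Gamma+B,R]+O(\hbar^{n+2})\,.
\]
Modulo $\hbar^{n+2}$ the left side lies in $\cB$. So $(S,\bar R)$ is a
symbol of $\cB$, and~\eqref{eq.homotopy} gives
$\bar R=\mathrm{pr}\bar R+(S,h\bar R)$.

Choose an even $F\in\cW^G$ with symbol $h\bar R$. The automorphism
$\exp(\hbar^{n-1}\ad F)$ is well defined because all commutators are
$O(\hbar)$. It changes $\Delta$ by $\hbar^n$ times an element with
symbol $-(S,h\bar R)$, and so replaces $\bar R$ by $\mathrm{pr}\bar R$.
The new $\Delta$ has the same form as before, with $n+1$ in place of
$n$.

We arrive at $\Delta=\Gamma+B+O(\hbar^d)$. Then
$B^2=\kappa+O(\hbar^{d+1})$, and we may take $A=B|_{\gamma=0}$.
\end{proof}

\begin{prop}\label{prop.rigid}
Suppose that an odd $A\in\cW_0^G$ has the same symbol as $Z(L+W)$, and
that $A^2$ is a scalar modulo $\hbar^{d+1}$. Then there exist $u,v$
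satisfying the hypotheses of Proposition~\ref{prop.code}{\rm(ii)}.
\end{prop}

\begin{proof}
Introduce a grading by \emph{weight}. Functions on $N$ and
$s,\eta,t_+,t_-$ have weight $0$. The variables $\theta_a,\zeta_j$ and
their momenta have weight $1$. The momenta along $N$, the momenta of
$s,\eta,t_-$, and also $\sigma$ and $\hbar$, have weight $2$. All
commutation relations are homogeneous, and $Z(L+W)$ has weight $d$.

A $G$-invariant monomial is even in the $\eta$ and their momenta. For
each $j$, its parity in $\zeta_j$ and the momentum of $\zeta_j$ equals
its parity in all $\theta_a,\pi_a$. An odd invariant monomial is
therefore odd in each of these $2\ell+1$ groups of variables, and has
weight at least $d-2$. The difference $A-Z(L+W)$ is $\hbar$ times an
odd invariant element. Hence $A$ has no terms of weight less than $d$,
and its part of weight $d$ is
\[
   A_d=\sum_IZ_I\,(L+W+\hbar Y_I)\,.
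\]
Here $Z_I$ runs over the $2^{2\ell}$ terms of the expanded product $Z$.
Each $Y_I$ is a linear form in the $\theta_a,\pi_a$ with even
coefficients from $\fun(N)[[s,t_+,t_-]][\eta]$.

Multiples of $\hbar^{d+1}$ have weight greater than $2d$. So $A_d^2$ is
a constant multiple of $\hbar^d$. Let it act on functions independent
of $\zeta$. Only one $Z_I$ does not kill $1$, namely
$\zeta_1\cdots\zeta_{2\ell}$. Only one $Z_I$ does not kill the function
$\zeta_1\cdots\zeta_{2\ell}$, namely the product of all the momenta.
Denoting the corresponding $Y_I$ by $Y$ and $Y'$, we obtain
\begin{equation}\label{eq.twoY}
   (L+W+\hbar Y')(L+W+\hbar Y)=\kappa\hbar^3\,,\qquad\kappa\in\KK\,.
\end{equation}

Call $\theta_a,\pi_a$ with $a=1,2,3$ the \emph{inner} variables. They
occur in $W$ and do not occur in $L$. The elements $t_\pm$ are not zero
divisors. After inverting them we can write
\[
   \bar W=(1-c)\,\xi_1\xi_2\xi_3+(1+c)\,\xi_4\xi_5\xi_6\,,
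\]
where $\xi_1,\ldots,\xi_6$ is a basis of the linear forms in the inner
variables, and $1\pm c$ are invertible. Two facts follow. No non-zero
linear form in the $\theta_a,\pi_a$ annihilates $\bar W$. The six
derivatives of $\bar W$ in the inner variables are linearly
independent.

We now expand~\eqref{eq.twoY} in $\hbar$, using $(L+W)^2=O(\hbar^3)$.
The first order gives $(Y'-Y)(\bar L+\bar W)=0$. Its part of degree at
least $3$ in the inner variables is $(Y'-Y)\bar W=0$. Hence $Y'=Y$.

The second order then gives $(\bar L,Y)+(\bar W,Y)=0$. The second
summand is quadratic in the inner variables and the first is at most
linear in them. So $(\bar W,Y)=0$, and $Y$ contains no inner variables:
\[
   Y=u\theta_0+v\pi_0+u_4\theta_4+v_4\pi_4\,.
\]
The only term of $(\bar L,Y)$ that contains the momentum of $s_0$ has
coefficient $t_+s_0v_4$. Hence $v_4=0$. The term $u_4\theta_4$ has
square zero and anticommutes with $D(u,v)$. Thus~\eqref{eq.twoY}
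becomes $D(u,v)^2=\kappa\hbar^3$. By~\eqref{eq.square}, this
means~\eqref{eq.lin} together with $uv=t_+t_-c+\kappa$.
\end{proof}

Propositions~\ref{prop.gauge}, \ref{prop.rigid}
and~\ref{prop.code}(ii), applied in this order, show that (d) implies
(a). Theorem~\ref{thm.main} is proved.

\section{Examples}

Each choice of $\cE$ turns a fact about differential equations into a
fact about BV operators.

\begin{ex}\label{ex.orders}
Let $N$ be a point and let $\cE$ be the equation $1=0$. For every $\ell$
we get a polynomial homotopy Schouten structure on some $\RR^{p|q}$ for
which $\Delta^2=0$ can be achieved modulo $\hbar^{2\ell+3}$. No choice
of lower-order terms achieves it modulo $\hbar^{2\ell+4}$. So the first
anomaly can occur at an arbitrarily high order. For $\ell\geq1$ the
modular class vanishes; see Remark~\ref{rem.modular}.
\end{ex}

\begin{ex}
The equation $w^2+1=0$ gives a real structure that has a complex BV
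operator and no real one.
\end{ex}

\begin{ex}
Let $\KK=\RR$ and let $N$ have even dimension. Tensor fields may serve
as unknowns, since any vector bundle is a summand of a trivial one. Let
$\cE$ say that an endomorphism of $TN$ has square $-1$ and zero
Nijenhuis tensor. Then $S$ has a BV operator over every coordinate
domain of $N$. It has a global one if and only if $N$ admits a complex
structure. In the same way, the equations $d\omega=0$ and
$\omega\circ P=1$ for a $2$-form and a bivector give a structure that
has a BV operator if and only if $N$ admits a symplectic form.
\end{ex}

\begin{ex}
Let $\cE$ be Lewy's equation on $\RR^3$, with a smooth right-hand side
for which there is no solution on any open set~\cite{lewy}. It has a
formal solution at every point, since its vector field vanishes
nowhere. By~\eqref{eq.delta}, $S$ has a BV operator in the formal
neighborhood of every point. It has none over any non-empty open subset
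of $\RR^3$.
\end{ex}

Suppose that $N=\RR^k$ and that the coefficients of $\cE$ are
polynomials over $\mathbb Q$. Then $S$ is a polynomial over
$\mathbb Q$, and it is obtained from $\cE$ by an algorithm. In this
case the proof of Theorem~\ref{thm.main} also works word for word with
polynomials in place of smooth functions.

\begin{coro}
There is no algorithm that decides whether a homotopy Schouten
structure on $\RR^{p|q}$, given by a polynomial with rational
coefficients, has a BV operator. The same is true for BV operators with
polynomial coefficients.
\end{coro}

\begin{proof}
By Matiyasevich's theorem~\cite{mat}, it is undecidable whether a
polynomial $F\in\ZZ[n_1,\ldots,n_k]$ has a zero in $\ZZ_{\geq0}^k$. We
pass to differential equations by a device of Denef and
Lipshitz~\cite{dl}. Let $\hat F=F(x_1\p_1,\ldots,x_k\p_k)$, and
consider the equation
\[
   \Bigl(1+\sum x_i\p_i\Bigr)\hat F^2w-(x_1+\dots+x_k)\,w=1\,.
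\]
For the Taylor coefficients of $w$ at the origin it says that
\[
   (1+|n|)\,F(n)^2\,w_n=\delta_{n,0}+\sum_{i:\,n_i>0}w_{n-e_i}\,.
\]
Suppose that $F$ has a zero $n$, and take $|n|$ minimal. All
coefficients of lower degree are positive by induction, so the relation
for $w_n$ cannot hold. Suppose that $F$ has no zeros. Then the recursion
gives $0<w_n\leq k^{|n|}/(|n|+1)!$, and $w$ is an entire solution. Thus
the corresponding $S$ has a BV operator exactly when $F$ has no zeros.

For the second claim, use the system $\hat Fw=0$,
$w=1+\sum(x_i-1)w^i$. It has a polynomial solution exactly when $F$ has
a zero.
\end{proof}

\section{Odd Laplacians}

Higher brackets were needed to postpone the anomaly. Universality itself
is present for a single binary bracket. Recall that a \emph{generator}
of an odd Poisson bracket is an odd second-order differential operator
with principal symbol $S$ that kills constants~\cite{koszul}. A generator
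of square zero makes the algebra of functions a BV algebra.

\begin{thm}\label{thm.binary}
For each differential system $\cE$ on $N$ there is an ordinary odd
Poisson bracket on some $N\times\RR^{p|q}$, polynomial along
$\RR^{p|q}$, that has a generator of square zero if and only if $\cE$
has a solution.
\end{thm}

\begin{proof}
Take $\ell=0$ and replace~\eqref{eq.delta} by
\[
   \Delta(u,v)=t_+\gamma_0\tau_0+D(t_+u,t_-v)\,.
\]
Its square is still $D(t_+u,t_-v)^2$, and it kills constants. Each of
its terms has total degree $2$ in $\hbar$ and the momenta. So it is
$\hbar^2$ times a second-order operator, and its symbol $S$ is quadratic
in the momenta. A solution of $\cE$ gives a generator of square zero, as
before.

Conversely, let $\Delta$ be $\hbar^2$ times a generator of square zero.
Conjugation by $e^{\sigma/\hbar}$ replaces $t_+$ by $1+t_+$ in
$\Delta$. Map the result to $\cW^G$, where $1+t_+$ is invertible. Then
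apply the automorphism
\[
   \gamma_0\mapsto\frac{\gamma_0}{1+t_+}\,,\qquad
   \beta_0\mapsto(1+t_+)\beta_0\,,\qquad
   \sigma\mapsto\sigma-\frac{\gamma_0\beta_0}{1+t_+}\,,
\]
which fixes the other generators. We obtain an element of square zero
with symbol $\bar\Gamma+\bar L+\bar W$, where $t_+$ is replaced by
$1+t_+$ in $L$ and $W$. Propositions~\ref{prop.gauge}
and~\ref{prop.rigid} hold with this replacement, by the same proofs.
The last assertion of Proposition~\ref{prop.code}(ii) gives a solution
of $\cE$.
\end{proof}

In~\cite{kv02,kp,bpx} the operators act on half-densities and are
self-adjoint. We identify half-densities with functions by means of a
volume element on $N$ and the coordinate volume element on $\RR^{p|q}$.
Let $A\mapsto A^*$ be the formal adjoint combined with
$\hbar\mapsto-\hbar$. This involution preserves symbols and changes the
sign of $\hbar$. Therefore two self-adjoint operators with the same
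symbol differ by $O(\hbar^2)$.

\begin{rem}\label{rem.modular}
The operators $Z$ and $W$ are self-adjoint. We can make $L$ self-adjoint
by adding $\hbar t_+\theta_4$ times an even function on $\cN$. We can
make $\Gamma$ self-adjoint by adding a constant linear combination of
the $\hbar\gamma_j$. The added terms change
neither~\eqref{eq.square} nor~\eqref{eq.square2}. So the structure in
Theorem~\ref{thm.main} is the symbol of a self-adjoint operator with
square $O(\hbar^{2\ell+3})$. The modular class is represented by the
coefficient of $\hbar^3$ in such a square. It therefore vanishes for
$\ell\geq1$.
\end{rem}

\begin{thm}\label{thm.selfadj}
For each system $\cE$ on $N$ and each $\ell\geq0$ there is a homotopy
Schouten structure of degree $1$ on some graded $N\times\RR^{p|q}$,
vanishing on the zero section, with the following properties. It is the
symbol of a self-adjoint odd operator with square $O(\hbar^{2\ell+5})$.
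It has a self-adjoint BV operator if and only if $\cE$ has a solution.
\end{thm}

\begin{proof}
We move the unknowns from order $\hbar$ to order $\hbar^2$. Add
variables $\zeta_j,z_j,\gamma_j$ for $j=2\ell+1,2\ell+2$. Let $Z'$ and
$z'$ be the analogs of $Z$ and $z$ for these two indices.
In~\eqref{eq.subst} keep $\theta_0=z\theta_0^\circ$, but put
$\theta_a=zz'\theta_a^\circ$ for $a\geq1$ and $t_-=(zz')^2t^\circ$. The
two new generators of $G$ thus fix $\theta_0$. Make $L$ and $\Gamma$
self-adjoint as in Remark~\ref{rem.modular}, and redefine
\[
   D(u,v)=Z'(L+W)+\hbar^2(u\theta_0-v\pi_0)\,.
\]
The operator~\eqref{eq.delta} is again regular and of degree $1$, and it
is now self-adjoint. Since $Z'^2=-\hbar^2$, formula~\eqref{eq.square}
becomes
\begin{equation}\label{eq.square3}
   D(u,v)^2=-\hbar^5(uv-t_+t_-c)
   +\hbar^3Z't_+\theta_4\bigl((Vu+bu)\,\theta_0-(Vv-bv)\,\pi_0\bigr)\,.
\end{equation}
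This proves everything except that a solution is necessary.

Let $\Delta$ be a self-adjoint BV operator, and put $d=2\ell+5$. Then
$\Delta=\Delta(0,0)+O(\hbar^2)$. The terms added to $\Gamma$ lie in
$\cB$, so the induction in Proposition~\ref{prop.gauge} can be started
at $n=2$. It gives an invariant $A=ZZ'(L+W)+O(\hbar^2)$ with
$A^2=O(\hbar^{d+1})$.

Odd invariant monomials now have weight at least $d-4$. Those of weight
$d-4$ are $Z_I\theta_0$ and $Z_I\pi_0$, times even monomials of weight
$0$. As in Proposition~\ref{prop.rigid}, we obtain
\[
   \bigl(Z'(L+W)+\hbar^2Y'\bigr)\bigl(Z'(L+W)+\hbar^2Y\bigr)=0\,,
\]
where $Y$ and $Y'$ are linear in $\theta_0,\pi_0$. The terms of order
$\hbar^2$ give $(Y'-Y)\bar Z'(\bar L+\bar W)=0$, so $Y'=Y$. Writing
$Y=u\theta_0-v\pi_0$, we finish by~\eqref{eq.square3} and
Proposition~\ref{prop.code}(ii).
\end{proof}

Both constructions are algorithmic, so both existence problems are
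undecidable. In particular, no algorithm tells whether a polynomial odd
Poisson bracket comes from a BV algebra.

\section{Generalized symplectic structures}

We now turn to even brackets. A \emph{higher Poisson structure} on a
manifold $X$ is an even multivector field $P$ with vanishing Schouten
bracket $[P,P]$. It was shown in~\cite{kv08} that the non-degenerate
ones correspond, by a Legendre transform, to closed even inhomogeneous
forms whose component of degree two is symplectic. The simplest new
example there is $\omega=d\chi+\omega_2$ with an odd function $\chi$.
If $\{\chi,\chi\}=0$, its only brackets are the differential
$\{\chi,\ \cdot\ \}$ and the Poisson bracket of $\omega_2$.

Let $\cC$ be the direct sum of the spaces of polydifferential operators
on $X$ of all arities $n\geq0$. With the usual shift of parity, it is a
Lie superalgebra under the Gerstenhaber bracket. Let $m^{(0)}\in\cC$ be
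the product of functions. By the Hochschild--Kostant--Rosenberg theorem,
the cohomology of $\ad m^{(0)}$ is the Lie superalgebra of fiberwise
polynomial multivector fields (see~\cite{cf} for the super case).

A \emph{quantization} of $P$ is an odd
$m=m^{(0)}+\hbar m^{(1)}+\ldots\in\cC[[\hbar]]$ such that $[m,m]=0$ and
the class of $m^{(1)}$ is $P$. It is an $A_\infty$-structure, possibly
with curvature. We call it \emph{flat} if its component of arity zero
vanishes. Quantizations are supplied by the formality
theorem~\cite{cf,ls}. They may have curvature even when $P$ has no
$0$-bracket, and this anomaly is known to be non-trivial in
general~\cite{willwacher}.

\begin{thm}\label{thm.ainfty}
Let $\cE$ be a system on $N=\RR^k$, and let $M$ and $S$ be as in
Theorem~\ref{thm.main}. Let $P$ be the higher Poisson structure on
$X=T^*M$ defined by $\omega=dS+\omega_2$, where $\omega_2$ is the
canonical symplectic form. Then $P$ has no $0$-bracket. It has a flat
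quantization if and only if $\cE$ has a solution.
\end{thm}

\begin{proof}
The $0$-bracket is $\frac12(S,S)=0$. Let $\star$ be the product of
normally ordered symbols on $X$. It quantizes the canonical Poisson
bivector $P_2$. If $\cE$ has a solution, take the full symbol of the
operator $\Delta$ from Theorem~\ref{thm.main}(b). The product $\star$
with the differential $[\Delta,\ \cdot\ ]$ is a flat quantization of
$P$.

Conversely, let $m$ be a flat quantization, with components $m_n$ of
arity $n$. Call an odd $a\in\fun(X)[[\hbar]]$ a \emph{zero} of $m$ if
$\sum_nm_n(a,\ldots,a)=0$. Flatness says that $0$ is a zero. Let
$T\in\cC[[\hbar]]$ be even, and either of arity zero or divisible by
$\hbar$. Then the gauge transformation $\exp(\ad T)$ is well defined.
It acts on zeros by the flow of the vector field
$a\mapsto\sum T_n(a,\ldots,a)$, up to the sign of time. This flow is a
translation in the first case, and is the identity modulo $\hbar$ in the
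second.

We have $P=\exp(\pm\ad S)P_2$. The gauge transformation by the function
$\mp S$ fixes $m^{(0)}$, so it takes $m$ to a quantization $m'$ of
$P_2$. This quantization has a zero equal to $S$ up to sign.

We claim that a gauge transformation divisible by $\hbar$ takes $m'$ to
$\star+\kappa$, where $\kappa\in\KK[[\hbar]]$ is a constant curvature.
Removing a coboundary, we arrange that $m'\equiv\star$ modulo $\hbar^2$.
Suppose that $m'\equiv\star+\kappa$ modulo $\hbar^n$, where $n\geq2$.
Both sides have zero self-bracket. Hence their difference at order
$\hbar^n$ is a Hochschild cocycle, and the equation at order
$\hbar^{n+1}$ shows that its class $R$ satisfies $[P_2,R]=0$.

Since $P_2$ is symplectic, its Poisson complex is isomorphic to the de
Rham complex of the affine superspace $X$. So $R=[P_2,T]+\mathrm{const}$
for some multivector field $T$. Represent $T$ by a cocycle and apply the
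gauge transformation by $\pm\hbar^{n-1}T$. Then remove a coboundary by a
transformation of order $\hbar^n$, and adjust $\kappa$. This gives the
congruence modulo $\hbar^{n+1}$. The process converges, which proves
the claim.

Thus $\star+\kappa$ has a zero $a=\pm S+O(\hbar)$, that is, $a\star a$
is a scalar. Taylor expansion in the momenta turns $\pm a$ into an
operator satisfying condition (d) of Theorem~\ref{thm.main}. Hence
$\cE$ has a solution.
\end{proof}

In particular, the existence of a flat quantization is undecidable for
polynomial generalized symplectic forms.

\section{Discussion}

The known existence theorems for BV operators use either special
geometry, as for the higher Koszul brackets, or the vanishing of a whole
cohomology group. Theorem~\ref{thm.main} shows why hypotheses of this
kind are needed. A criterion valid for all homotopy Schouten structures
would also be a criterion for the global solvability of all polynomial
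differential systems.

Our structures are highly degenerate, and the dimension of $M$ grows
with the size of the system. We do not know how high the order of the
first anomaly can be on a manifold of given dimension. We also do not
know whether the anomalies of Example~\ref{ex.orders} can be produced by
brackets of bounded arity. Finally, nilpotent functions are essential in
Proposition~\ref{prop.code}. It would be interesting to find a similar
universality in purely even geometry, for example in the quantization of
coisotropic submanifolds.

\end{document}
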